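\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}

\title{Hecke--Maass Eigenvalues Squared over Primes\\ in Intervals of Length $x^{5/6}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} For every Hecke--Maass cusp form on the modular group, we show that the sum of the squared Hecke eigenvalues over the primes in $[x-y,x]$ has the order $y/\log x$ as soon as $y\ge x^{5/6}$. For $y\ge x^{7/8}$ this holds uniformly, once $x$ exceeds a fixed power of the spectral parameter. Motohashi's theorem required $y\ge x^{1-\theta}$ with an unspecified small $\theta$. For $y\ge x^{2/3+\eps}$ we obtain a genuine asymptotic formula, outside a set of forms whose size may grow arbitrarily slowly. The proofs combine a log-free zero-density estimate with a study of the zeros of the symmetric square $L$-function in a scaling limit.

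\section{Introduction}

Our notation is that of Motohashi \cite{Mot}. Let $V$ be a Hecke invariant irreducible cuspidal subspace of $L^2(\mathrm{PSL}(2,\mathbb Z)\backslash\mathrm{PSL}(2,\mathbb R))$ in the unitary principal series. Thus $V$ is generated by a Hecke--Maass cusp form with Laplace eigenvalue $\frac14-\nu_V^2$, where $\nu_V\in i\mathbb R$ and $|\nu_V|>3$. Its Hecke eigenvalues $\tau_V(n)$ are real, and we write $\tau_V(p)=\alpha_V(p)+\alpha_V(p)^{-1}$. The symmetric power $L$-functions are
\begin{equation}
L(s;\sym^lV)=\prod_p\prod_{j=0}^l\big(1-\alpha_V(p)^{l-2j}p^{-s}\big)^{-1}.
\end{equation}
Our subject is the relative error $\Delta_V(x,y)$ defined by
\begin{equation}
\sum_{x-y\le p\le x}\tau_V^2(p)=\frac{y}{\log x}\big(1+\Delta_V(x,y)\big).
\end{equation}

Motohashi \cite[Theorem 1]{Mot} proved that, with certain absolute constants $c_0,\theta_0>0$,
\begin{equation}\label{mot}
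\Delta_V(x,x^{1-\theta})\ll e^{-c_0/\theta}\qquad\text{if }\ (\log x)^{-1/2}\le\theta\le\theta_0,\quad x\ge|\nu_V|^{1/\theta}.
\end{equation}
This determines the order of the sum only if $\theta$ is small enough. Results of the same kind for more general $L$-functions are due to Akbary--Trudgian \cite{AT}, Lemke Oliver--Thorner \cite{LT} and Humphries--Thorner \cite{HT}, in a line of work begun by Moreno \cite{Mor}. In our setting the exponent in \cite{HT} is $\theta=1/(64A\log 2e)$, with $A$ sufficiently large. We shall prove

\begin{theorem}\label{T1}
Let $x^{1-\theta}\le y\le x/2$.

{\rm(a)} If $0<\theta\le\frac18$, there is a constant $A(\theta)$ such that, for all $V$ and all $x\ge|\nu_V|^{A(\theta)}$,
\begin{equation}
|\Delta_V(x,y)|\le\tfrac72\,e^{-0.16/\theta}.
\end{equation}

{\rm(b)} If $0<\theta\le\frac16$, then for every $V$ and all $x\ge x_0(V,\theta)$,
\begin{equation}
|\Delta_V(x,y)|\le\tfrac72\,e^{-0.21/\theta}.
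\end{equation}
Both bounds are less than $0.993$. In particular,
\begin{equation}\label{cheb}
\frac{y}{200\log x}\le\sum_{x-y\le p\le x}\tau_V^2(p)\le\frac{2y}{\log x}
\end{equation}
holds for $y\ge x^{7/8}$, $x\ge|\nu_V|^A$, with an absolute constant $A$, and also for $y\ge x^{5/6}$, $x\ge x_0(V)$.
\end{theorem}

The full analogue of Hoheisel's theorem \cite{Hoh} would be that $\Delta_V(x,x^{1-\theta})\to0$ for every $V$, with a fixed $\theta$. We do not prove this. We do obtain it with very few exceptions, and for much shorter intervals; we also determine exactly what is needed for an individual form.

\begin{theorem}\label{T2}
{\rm(a)} Let $0<\theta<\frac13$. There is a $c=c(\theta)>0$ with the following property. If $X\ge2$ and $1\le E\le X$, then all $V$ with $|\nu_V|\le X^{1/3}$, with fewer than $E$ exceptions, satisfy
\begin{equation}
\Delta_V(x,y)\ll_\theta E^{-c}+(\log X)^{-1}\qquad\text{for all }\ X\le x\le X^2,\quad x^{1-\theta}\le y\le x/2 .
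\end{equation}

{\rm(b)} Let $V$ be fixed and $0<\theta<\frac38$. Then $\Delta_V(x,x^{1-\theta})$ is bounded as $x\to\infty$. It tends to $0$ if and only if the zeros $\beta+i\gamma$ of $L(s;\sym^2V)$ satisfy
\begin{equation}\label{wide}
(1-\beta)\log|\gamma|\to\infty\qquad\text{as }|\gamma|\to\infty .
\end{equation}
\end{theorem}

The case $E=1$ shows that any $\theta_0<\frac13$ is admissible in \eqref{mot}. Both theorems use the following density estimate. It replaces \cite[Theorem 2]{Mot}, where the exponent is unspecified; the general log-free estimates of \cite{ST,TZ} have exponents exceeding $10^7$.

\begin{theorem}\label{T3}
Let $N_V(\alpha,T)$ be the number of zeros of $L(s;\sym^2V)$ with $\beta\ge\alpha$, $|\gamma|\le T$. For $\frac12\le\alpha\le1$, $T\ge1$ and $\eps>0$ we have
\begin{equation}\label{dens}
N_V(\alpha,T)\ll_\eps\big(T(T+|\nu_V|)^2\big)^{(1+\eps)(1-\alpha)},\qquad
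N_V(\alpha,T)\ll_{V,\eps}T^{(8/3+\eps)(1-\alpha)} .
\end{equation}
\end{theorem}

An estimate like \eqref{dens} bounds the sum of $x^{\beta-1}$ over the relevant zeros by some constant, whereas \eqref{cheb} requires that constant to be less than $1$. We achieve this in Section 3, by magnifying $L(s;\sym^2V)$ around its zeros nearest to the line $\Re s=1$. The limits are entire functions of exponential type, tied together by a Bessel inequality. This step uses compactness, so we give no values for $A(\theta)$ and $x_0(V,\theta)$. The origins of the ideas involved are recorded in (iii) of Section 5.

Zeros are always counted with multiplicity, and $r_+=\max(r,0)$.

\section{Symmetric power $L$-functions}

We abbreviate
\[
\nu=|\nu_V|,\qquad L(s)=L(s;\sym^2V),\qquad a(p)=\tau_V^2(p)-1,\qquad \omega_p=\max_\pm|\alpha_V(p)|^{\pm2}.
\]
The coefficients of $L(s)$ are real, and $a(p)$ is the one at $p$. By the Kim--Sarnak bound \cite[Appendix 2]{Kim},
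\begin{equation}\label{KS}
1\le\omega_p\le\min\big(p^{7/32},\,1+|a(p)|\big).
\end{equation}
The lifts $\sym^2V$ and $\sym^4V$ are cuspidal automorphic \cite{GJ,Kim,KSh}. Hence their $L$-functions are entire, and their Rankin--Selberg squares have the usual analytic properties, with analytic conductors $\nu^{O(1)}$. By Ramakrishnan--Wang \cite{RW} (see \cite[Lemma 1]{Mot}), there is an absolute $c_1>0$ such that the factors of $L(s;\sym^2V\times\sym^2V)=\zeta(s)L(s)L(s;\sym^4V)$ have no zero $\beta+i\gamma$ with
\begin{equation}\label{zfr}
\beta>1-c_1/\log(\nu+|\gamma|).
\end{equation}

\begin{lemma}\label{Lprimes}
For $0<\eta\le1$ we have
\begin{equation}\label{primes}
\sum_p\frac{a(p)\log p}{p^{1+\eta}}\ll\log\nu,\qquad
\sum_p\frac{a(p)^2\log p}{p^{1+\eta}}=\frac1\eta+O(\log\nu),
\end{equation}
\begin{equation}\label{fourth}
\sum_p\frac{a(p)^4\log p}{p^{1+\eta}}\ll\frac1\eta+\log\nu .
\end{equation}
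\end{lemma}

\begin{proof}
Let $D(s)=L(s;\sym^lV\times\sym^lV)$ with $l=2$ or $4$. The coefficients of $-D'/D$ are non-negative, and the Hadamard product gives
\begin{equation}\label{had}
-\frac{D'}{D}(1+\eta)+\sum_\rho\Re\frac1{1+\eta-\rho}=\frac1\eta+O(\log\nu),
\end{equation}
where $\rho$ runs over the non-trivial zeros of $D$. The coefficient of $L(s;\sym^4V)$ at $p$ is $a(p)^2-a(p)-1$. So the case $l=4$ yields \eqref{fourth}.

Now let $l=2$. By \eqref{had} the sum over $\rho$ is $O(\log\nu)$ if $\eta\ge1/\log\nu$. For smaller $\eta$, \eqref{zfr} shows that each term is at most a constant times its value at $\eta=1/\log\nu$. So the sum is always $O(\log\nu)$, and so is the part of it belonging to $L(s)$. Now \eqref{had} and its analogue for $L(s)$ give \eqref{primes}, since the higher prime powers contribute $O(1)$ by \eqref{KS}.
\end{proof}

Put $m_k(n)=d_{6k}(n)\prod_{p^j\Vert n}\omega_p^j$, where $d_{6k}$ is the $6k$-fold divisor function.

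\begin{lemma}\label{Lmaj}
Let $Q\ge\nu$, $R\ge e$ and $\ell=\log Q/\log R\ge2$. Then
\begin{equation}
\sum_{p\mid n\,\Rightarrow\,p>R}m_k(n)^2\,n^{-1-1/\log Q}\le\exp\big(O_k(\ell^{2/3})\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=1+1/\log Q$. Since $\omega_p^2/p\le2^{-9/16}$, the logarithm of the sum is $\ll_k\sum_{p>R}\omega_p^2p^{-\sigma}$. We have $\sum_{p>R}p^{-\sigma}\ll\log\ell$, and $\sum_{p>R}\omega_p^4p^{-\sigma}\ll\ell$ by \eqref{KS} and \eqref{fourth}. Cauchy's inequality completes the proof.
\end{proof}

With $R=e$ and $Q=e^2\nu N$ we get
\begin{equation}\label{msq}
\sum_{n\le N}m_k(n)^2\ll_{k,\eps}N(\nu N)^\eps .
\end{equation}
For $|t|\le T$ the analytic conductor of $L(\frac12+it)$ is $\ll T(T+\nu)^2$. Hence the approximate functional equation and the mean value theorem \cite[Theorems 5.3 and 9.1]{IK}, together with \eqref{msq}, give the convexity bounds
\begin{equation}\label{conv}
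\max_{|t|\le T}|L(\tfrac12+it)|^2+\int_{-T}^T|L(\tfrac12+it)|^2dt\ll_\eps\big(T^{1/2}(T+\nu)\big)^{1+\eps}.
\end{equation}
For fixed $V$, Dasgupta--Leung--Young \cite[Theorem 1.1 and Corollary 1.4]{DLY} have proved
\begin{equation}\label{dly}
\int_{-T}^T|L(\tfrac12+it)|^2dt\ll_{V,\eps}T^{4/3+\eps},\qquad L(\tfrac12+it)\ll_{V,\eps}(1+|t|)^{4/7+\eps};
\end{equation}
the second bound rests also on Lin--Nunes--Qi \cite{LNQ}. We use \eqref{dly} only for the assertions about a fixed $V$.

The next lemma carries such bounds to the neighbourhood of $\Re s=1$ without any loss.

\begin{lemma}\label{Lrefl}
Let $T,Z\ge1$, and suppose that
\begin{equation}\label{hyp}
|L(\tfrac12+it)|\le Z^{1/2}(1+|t|/T)\qquad(t\in\mathbb R).
\end{equation}
Then, with an absolute constant $C$, we have for $0\le b\le1$, $0\le r\le\frac12$ and $t\in\mathbb R$
\begin{equation}
|L(1+b-r+it)|\le\big(CZ(1+|t|/T)^2\big)^r\,|L(1+b+r+it)| .
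\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume $b>0$. The function
\[
\frac{L(1+b+it-w)}{(1+w)\,L(1+b-it+w)}
\]
is regular and of polynomial growth in the strip $0\le\Re w\le\frac12+b$. On the left edge the two values of $L$ are conjugate, so the modulus is at most $1$. On the right edge it is $\ll Z^{1/2}(1+|t|/T)$, because $1/L(s)\ll1$ for $\Re s\ge\frac32$ by \eqref{KS}. We apply the Phragm\'en--Lindel\"of principle at $w=r$, and use $1+r\le e^r$.
\end{proof}

\section{Function-theoretic tools}

Put $\kappa=0.688$. We call an entire function $F$ \emph{admissible} if it has no zeros in $\Re z>0$ and satisfies
\begin{align}
-\frac{F'}{F}(z)&=\int_0^\infty P(v)e^{-vz}dv\quad(\Re z>0),\qquad\text{where }|P(v)|\le\kappa,\label{ad1}\\
|F(b-r+iy)|&\le e^r|F(b+r+iy)|\qquad(b,r\ge0,\ y\in\mathbb R).\label{ad2}
\end{align}
Admissible functions $F_1,\dots,F_J$, with densities $P_1,\dots,P_J$, form an \emph{admissible system} if
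\begin{equation}\label{ad3}
\sum_{j\le J}|P_j(v)|^2\le\tfrac12\qquad\text{for almost all }v .
\end{equation}

\begin{lemma}\label{Llim}
Let $(V,T,Z)$ run over a sequence satisfying \eqref{hyp}, with $T\to\infty$, $\log\nu=o(\log T)$ and $T\le Z\le T^2$. Put $\cL=\log Z$. Let $J$ be fixed, and let $t_1,\dots,t_J\in[1,T]$ vary so that $|t_i-t_j|\cL\to\infty$ for $i\ne j$. Then, along a subsequence, the functions
\begin{equation}\label{resc}
\frac{L(1+it_j+z/\cL)}{L(1+it_j+1/\cL)}\qquad(1\le j\le J)
\end{equation}
converge locally uniformly on $\mathbb C$ to an admissible system.
\end{lemma}

\begin{proof}
For a function $h$ on the primes and a continuous, exponentially decaying $\phi$ on $[0,\infty)$, write
\[
\langle h,\phi\rangle=\frac1{\cL}\sum_ph(p)\frac{\log p}{p}\,\phi\Big(\frac{\log p}{\cL}\Big).
\]
We claim that $\langle h,\phi\rangle\to\int_0^\infty\phi$ for each of the non-negative functions
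\[
h(p)=1,\qquad \tau_V^2(p),\qquad a(p)^2,\qquad 1+\cos(t\log p+\vartheta),
\]
where $|t|\cL\to\infty$ and $|t|\le T^2$. By the continuity theorem for Laplace transforms it suffices to treat $\phi(v)=e^{-rv}$, $r>0$. For these the claim follows from \eqref{primes} and from the estimate $-(\zeta'/\zeta)(s)=1/(s-1)+o(\cL)$ at $s=1+r/\cL+it$, which is a consequence of \cite[Theorem 5.17]{Tit}. It follows that $\langle p^{-it},\phi\rangle\to0$ for such $t$, and that $\langle\tau_V^4,\phi\rangle\to2\int\phi$.

Since $|a|\le1+a^2$, we may pass to a subsequence on which
\begin{equation}\label{Pdef}
\langle a(p)p^{-it_j},\phi\rangle\to\int\phi\,d\pi_j
\end{equation}
for all $\phi$, with complex measures $\pi_j$. Let $\phi\ge0$, and put $H(p)=2\Re\sum_jc_jp^{-it_j}$ with constants $c_j$. Then $\langle H^2,\phi\rangle\to2\sum|c_j|^2\int\phi$. Cauchy's inequality, applied to $\langle aH,\phi\rangle$, gives
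\[
\Big|2\Re\sum_jc_j\int\phi\,d\pi_j\Big|\le\Big(2\sum_j|c_j|^2\Big)^{1/2}\int\phi .
\]
Hence $d\pi_j=P_j(v)dv$, and \eqref{ad3} holds.

Next put $\xi_p=t_j\log p+\vartheta$ and $q=-\cos2=0.41614\ldots$. We have
\[
a(p)\cos\xi_p\le\tau_V^2(p)(\cos\xi_p+q)_+-q\tau_V^2(p)-\cos\xi_p .
\]
Approximation by trigonometric polynomials shows that $\langle(\cos\xi_p+q)_+^2,\phi\rangle\to I\int\phi$, where
\[
I=\frac1\pi\int_0^2(\cos\xi+q)^2d\xi=\frac1\pi\Big(1+2q^2+\frac32q\sin2\Big)=0.60923\ldots .
\]
By Cauchy's inequality, $\Re(e^{-i\vartheta}P_j)\le\sqrt{2I}-q<0.6877$ almost everywhere. As $\vartheta$ is arbitrary, $|P_j|\le\kappa$.

The logarithmic derivative of \eqref{resc} is $-\langle a(p)p^{-it_j},e^{-vz}\rangle+O(1/\cL)$ for $\Re z>0$. So these functions and their reciprocals are locally uniformly bounded in that half-plane. By Lemma \ref{Lrefl} with $b=1/\cL$, the functions are locally uniformly bounded on $\mathbb C$, and Montel's theorem applies. In the limit, \eqref{Pdef} gives \eqref{ad1} and Lemma \ref{Lrefl} gives \eqref{ad2}.
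\end{proof}

In the next three lemmas $F$ is admissible, and its zeros are written $\varrho=-\lambda+i\mu$. For $z=r+iy$ with $r\ge1$, we integrate the bound $|(F'/F)(w)|\le1/\Re w$ along the polygon with vertices $1$, $|z|$, $|z|+iy$, $z$. This gives $F(z)\ll|z|^2$. By \eqref{ad2} with $b=1$, therefore,
\begin{equation}\label{type}
F(z)\ll(1+|z|)^2\max\big(1,e^{-\Re z}\big)\qquad(z\in\mathbb C).
\end{equation}

\begin{lemma}\label{Lfree}
Every zero of $F$ has $\lambda\ge\lambda_0$, where $\lambda_0=0.24$.
\end{lemma}

\begin{proof}
Suppose that $0\le\lambda<0.24$. Vertical translations preserve admissibility, so we may assume $\mu=0$. Then
\[
\Phi(z)=F(z)\overline{F(\bar z)}\,(z+\lambda)^{-2}
\]
is entire. By \eqref{type} and the Paley--Wiener--Schwartz theorem, it is the Laplace transform of a distribution supported in $[0,2]$. For $r>0$ we factor $\Phi(r)=\Phi_0(r)\Phi_1(r)$, where
\[
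\Phi_0(r)=r^{2\kappa}(r+\lambda)^{-2},\qquad\Phi_1(r)=r^{-2\kappa}|F(r)|^2 .
\]

By \eqref{ad1}, $-\Phi_1'/\Phi_1$ is the Laplace transform of $2\kappa+2\Re P$, which lies in $[0,4\kappa]$. Leibniz's rule and induction show that $\Phi_1$ is completely monotone. By Bernstein's theorem it is the Laplace transform of a positive measure $\sigma_1$. Moreover $\Phi_1(r)\gg r^{-4\kappa}$ for $r\ge1$, so $0$ belongs to the support of $\sigma_1$.

Expanding $\Phi_0$ in powers of $\lambda/(r+\lambda)$, we find that it is the Laplace transform of
\[
\sigma_0(v)=\frac{e^{-\lambda v}v^{1-2\kappa}}{\Gamma(2-2\kappa)}\sum_{k\ge0}\frac{(-2\kappa)_k}{(2-2\kappa)_k}\frac{(\lambda v)^k}{k!},
\]
where $(\cdot)_k$ is the rising factorial. Since $1<2\kappa<2$, the terms with $k\ge2$ are non-negative. So the series is at least $1-2.2052\lambda v+0.2552(\lambda v)^2$, which is positive for $\lambda v\le0.48$. Thus $\sigma_0>0$ on an interval $(0,v_0)$ with $v_0>2$, and $\sigma_0*\sigma_1$ is positive there too. But the Laplace transform of $\sigma_0*\sigma_1$ is $\Phi$, so it vanishes almost everywhere on $(2,\infty)$. This is a contradiction.
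\end{proof}

For $b>0$ we put
\begin{equation}
U(z)=F(b-z)\big/\,\overline{F(b+\bar z)},\qquad B(z)=e^{-z}U(z).
\end{equation}
These functions are regular for $\Re z>-b$ and have modulus $1$ on the imaginary axis. By \eqref{ad2}, $|B|\le1$ for $\Re z\ge0$. Given zeros $\varrho_1,\dots,\varrho_n$ of $F$, put
\[
z_l=b-\varrho_l,\qquad B_l(z)=\frac{z-z_l}{z+\bar z_l}.
\]
Then $B/(B_1\cdots B_n)$ is again regular and bounded by $1$ for $\Re z\ge0$.

\begin{lemma}\label{Lhank}
For every $b>0$,
\begin{equation}
\sum_\varrho\frac{e^{-2(\lambda+b)}}{2(\lambda+b)}\le\int_0^\infty|P(v)|^2e^{-2bv}dv .
\end{equation}
\end{lemma}

\begin{proof}
Write $U(iy)=\int k(v)e^{-iyv}dv$ with a tempered distribution $k$. We have $|U'(iy)|=2|\Re(F'/F)(b-iy)|$. So, by \eqref{ad1} and Plancherel's theorem, $vk(v)$ is square integrable and
\begin{equation}\label{planch}
\int_{-\infty}^\infty|vk(v)|^2dv=2\int_0^\infty|P(v)|^2e^{-2bv}dv .
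\end{equation}

The functions
\[
e_l(z)=\frac{\sqrt{2\Re z_l}}{z+\bar z_l}\,B_1(z)\cdots B_{l-1}(z)\qquad(1\le l\le n)
\]
are orthonormal in the Hardy space of the right half-plane, for the measure $dy/2\pi$. So are the functions $B(z)\overline{e_l(-\bar z)}$, since the zeros of $B$ cancel the poles. Let $\phi_l$ and $\phi_l^*$ be the two orthonormal systems in $L^2(0,\infty)$ of which these are the Laplace transforms. For $h>0$ we have
\[
\int_0^\infty\!\!\int_0^\infty\phi_l(v)\phi_l^*(v')\overline{k(v+v'+h)}\,dv\,dv'
=\frac1{2\pi}\int_{-\infty}^\infty|e_l(iy)|^2B(iy)\overline{U(iy)}e^{-ihy}dy .
\]
This is Parseval's formula. It extends from test functions to $L^2$, because $U(iy)$ is bounded and $k(v+v'+h)$ is square integrable on the quadrant. Now $B\overline U=e^{-iy}$, and $|e_l(iy)|^2/2\pi$ is the Poisson kernel at $z_l$. So the right side equals $e^{-(1+h)z_l}$. Bessel's inequality on the quadrant gives
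\[
\sum_{l\le n}e^{-2(1+h)\Re z_l}\le\int_h^\infty(v-h)|k(v)|^2dv .
\]
We integrate over $h>0$ and use \eqref{planch}.
\end{proof}

For small $\lambda$ a weight of compact support is more efficient. We put
\begin{equation}
W(d)=\int_0^4\Big(1-\frac v4\Big)e^{-dv}dv=\frac1d-\frac{1-e^{-4d}}{4d^2},\qquad w(v)=\Big(1-\frac v4\Big)_+e^{\lambda_0v},
\end{equation}
and $W_0=\int_0^\infty w=W(-\lambda_0)=2.8285\ldots$.

\begin{lemma}\label{Llin}
Let $\cZ$ be a finite collection of zeros of $F$, and let $0\le c_\varrho\le2e^{-4\lambda}$ for $\varrho\in\cZ$. Then
\begin{equation}
\sum_{\varrho\in\cZ}c_\varrho\big(2W(\lambda-\lambda_0)-1-c_\varrho W_0\big)\le\int_0^\infty w(v)|P(v)|^2dv .
\end{equation}
\end{lemma}

\begin{proof}
On the imaginary axis, the derivative of $\log|B/(B_1\cdots B_n)|$ in the direction of the positive real axis is at most $0$. Written out, this says that
\begin{equation}\label{normal}
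\sum_{l\le n}\Re\frac1{z-\varrho_l}\le\frac12+\Re\frac{F'}F(z)\qquad(\Re z=b).
\end{equation}
Hence the sum over all zeros converges, and is bounded on $\Re z=1$. By \eqref{type} and Hadamard's theorem,
\[
\Re\frac{F'}F(z)=C_F+\sum_\varrho\Re\frac1{z-\varrho},
\]
and \eqref{normal} shows that $C_F\ge-\frac12$. We take $z=1+i\mu+iy$, with any real $\mu$, and integrate over $y$ against $\pi^{-1}\int_0^\infty w(v)e^v\cos(yv)\,dv$, which is $O((1+y^2)^{-1})$. The result is
\begin{equation}\label{expl}
-\Re\int_0^\infty w(v)P(v)e^{-i\mu v}dv=C_F+\sum_{\varrho'}\int_0^\infty w(v)e^{-\lambda'v}\cos\big((\mu-\mu')v\big)dv .
\end{equation}

A continuous convex function on $[0,\infty)$ with compact support has a non-negative cosine transform. By Lemma \ref{Lfree} this applies to $w(v)e^{-\lambda'v}$, so every term of the last sum is non-negative. Put $h(v)=\sum_{\varrho\in\cZ}c_\varrho e^{i\mu v}$. From $|P|^2\ge-2\Re(P\bar h)-|h|^2$ and \eqref{expl} we obtain
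\[
\int_0^\infty w|P|^2dv\ge-\sum_{\varrho\in\cZ}c_\varrho+\sum_{\varrho,\varrho'\in\cZ}c_\varrho\int_0^\infty w(v)\big(2e^{-\lambda'v}-c_{\varrho'}\big)\cos\big((\mu-\mu')v\big)dv .
\]
On $[0,4]$ the function $w$ is concave, as $\lambda_0<\frac12$. So $w(v)(2e^{-\lambda'v}-c_{\varrho'})$ is convex on $[0,4]$. It is also non-negative there and vanishes for $v\ge4$; hence it is convex on $[0,\infty)$. We may therefore discard the off-diagonal terms, and the lemma follows.
\end{proof}

\begin{lemma}\label{Lsum}
Let $\varrho=-\lambda+i\mu$ run over the zeros of all members of an admissible system. For $u\ge\frac{21}4$,
\begin{equation}
\sum_\varrho e^{-u\lambda}\le0.494\,e^{-\lambda_0(u-21/4)} .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{Lfree} we may assume $u=\frac{21}4$. Lemma \ref{Lhank} with $b=\frac14$, together with \eqref{ad3}, gives
\begin{equation}\label{chi}
\sum_\varrho\chi(\lambda)\le\frac12,\qquad\text{where }\chi(\lambda)=\frac{e^{-2\lambda-1/2}}{1+4\lambda}.
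\end{equation}
The function $e^{u\lambda}\chi(\lambda)$ is increasing for $\lambda\ge\lambda_0$, and it exceeds $0.675$ at $\lambda_0$.

Put $d=\lambda-\lambda_0$, $\lambda_1=\frac12\log2$ and $D(\lambda)=W(d)-\frac12-W_0e^{-4\lambda}$. Define
\[
\psi(\lambda)=\begin{cases}0.279-0.88\,d,&\lambda_0\le\lambda\le\lambda_1,\\
4W_0^{-1}e^{-4\lambda}D(\lambda),&\lambda_1<\lambda\le1.74,\\
0,&\lambda>1.74.\end{cases}
\]
We apply Lemma \ref{Llin} to the finitely many zeros with $\lambda\le1.74$, taking $c_\varrho=\min(\frac12,2e^{-4\lambda})$, and divide by $W_0$. A zero in the second range contributes exactly $\psi(\lambda)$. A zero in the first range contributes $(W(d)-\frac12)/W_0-\frac14$. This is convex in $d$, and at $d=0.035$ it has the value $0.2484\ldots$ and the derivative $-0.8794\ldots$; so it is at least $\psi(\lambda)$. By \eqref{ad3},
\begin{equation}\label{psi}
\sum_\varrho\psi(\lambda)\le\tfrac12 .
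\end{equation}

Let $\psi^*=(\psi-0.221)_+$ in the first range and $\psi^*=0$ elsewhere. We claim that $\psi\ge0$ and that
\begin{equation}\label{point}
e^{-u\lambda}\le0.88\,\psi(\lambda)+0.05\,\chi(\lambda)+0.5\,\psi^*(\lambda)\qquad(\lambda\ge\lambda_0).
\end{equation}
In the first range $\psi>0$, and $(1-0.05\cdot0.675)e^{-u\lambda_0}<0.2741$. So it suffices to show that
\[
0.2741\,e^{-ud}\le0.88(0.279-0.88d)+0.5(0.058-0.88d)_+\qquad(0\le d\le0.11).
\]
The left side is convex and the right side is piecewise linear, so we need only test $d=0$, $0.058/0.88$ and $0.11$. At these points the left side is at most $0.2741$, $0.1940$, $0.1539$, and the right side is at least $0.2745$, $0.1944$, $0.1603$.

For the other ranges we use the following values, all rounded down.
\[
\begin{array}{c|ccccccc}
\lambda&\lambda_1&0.64&0.94&1.24&1.44&1.64&1.74\\\hline
D(\lambda)&0.536&0.534&0.383&0.234&0.152&0.083&0.053\\
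e^{5\lambda/4}&1.54&2.22&3.23&4.71&6.04&7.76&8.80\\
e^{u\lambda}\chi(\lambda)&0.78&1.36&2.70&5.72&9.66&16.5&21.7
\end{array}
\]
The last entry settles $\lambda>1.74$. The function $e^{4\lambda}D'(\lambda)=4W_0-\int_0^4vw(v)e^{(4-v)\lambda}dv$ is decreasing, so on any interval $D$ is least at an end point. In particular $\psi>0$ in the second range. Also $0.88\cdot4/W_0>1.24$. Hence, between consecutive points $\lambda'<\lambda''$ of the table, the right side of \eqref{point} multiplied by $e^{u\lambda}$ is at least
\[
1.24\,e^{5\lambda'/4}\min\big(D(\lambda'),D(\lambda'')\big)+0.05\,e^{u\lambda'}\chi(\lambda').
\]
This exceeds $1.05$ in all six cases, and the claim is proved.

Finally, $\sum_\varrho\psi^*(\lambda)\le0.058$. This is clear if at most one term is non-zero; otherwise \eqref{psi} bounds the sum by $0.5-2\cdot0.221$. Summing \eqref{point} and using \eqref{chi} and \eqref{psi}, we get the bound $0.44+0.025+0.029=0.494$.
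\end{proof}

\section{Proofs of theorems}

\begin{proof}[Proof of Theorem \ref{T3}]
For the first estimate put $Q=T^{1/2}(T+\nu)$. For the second we may assume $T\ge\nu$; we put $Q=T^{4/3}$ and let constants depend on $V$. In both cases $Q\ge\max(\nu,T^{4/3})$. By \eqref{conv} or \eqref{dly},
\begin{equation}\label{both}
\max_{|t|\le T'}|L(\tfrac12+it)|^2+\int_{-T'}^{T'}|L(\tfrac12+it)|^2dt\ll_\eps Q^{1+\eps}(T'/T)^2\qquad(T'\ge T).
\end{equation}
Fix $0<\eps\le\frac1{10}$ and put $\eta=1-\alpha$. We shall show that $N_V(\alpha,T)\ll_\eps Q^{(2+11\eps)\eta}$. We may assume that $Q$ is large.

\smallskip
\emph{The case $\eta\le\eps/100$.} Put
\[
K=1/\eps,\qquad\ell=\eta\log Q,\qquad R=e^{1/\eta}=Q^{1/\ell},\qquad X=Q^\eps,\qquad Y=Q^{1+5\eps}.
\]
By monotonicity in $\alpha$ we may assume that $\ell$ exceeds a large constant depending on $\eps$. We write $\cE$ for any factor of the form $\exp(O_\eps(\ell^{2/3}))$.

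Let $\Pi(s)$ be the product of the Euler factors of $L(s)$ at the primes $p\le R$, and put $L_R=L/\Pi$. For $\Re s\ge1-K\eta$, \eqref{KS}, \eqref{primes} and Cauchy's inequality give
\[
\frac{\Pi'}{\Pi}(s)\ll_\eps1+\sum_{p\le R}\frac{|a(p)|\log p}p\ll\frac{\sqrt\ell}{\eta}.
\]
Hence $|\Pi(1+K\eta+it)/\Pi(1-K\eta+it)|\le\cE$. Let $M(s)$ be the sum of the terms $n\le X$ in the Dirichlet series of $1/L_R(s)$. By Lemma \ref{Lmaj}, $|L_R(1+K\eta+it)|\le\cE$ and $|M(1-K\eta+it)|\le\cE X^{K\eta}$. So Lemma \ref{Lrefl} and \eqref{both} yield
\begin{equation}\label{LM}
|(L_RM)(1-K\eta+it)|\le\cE\big(Q^{1+2\eps}(1+|t|/T)^2\big)^{K\eta}.
\end{equation}
We have $L_RM=1+\sum_{n>X}c(n)n^{-s}$, where $|c(n)|\le m_1(n)$, and $c(n)=0$ unless all prime factors of $n$ exceed $R$.

Let $\rho=\beta+i\gamma$ be one of the zeros to be counted, and put $\phi(n)=\min(1,\eta(\log(Y/n))_+)$. Then
\[
1+\sum_{X<n\le Y}c(n)\phi(n)n^{-\rho}=\frac{\eta}{2\pi i}\int_{(2)}(L_RM)(\rho+w)\,Y^w\,\frac{1-R^{-w}}{w^2}\,dw .
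\]
The integrand is regular at $w=0$. We move the line to $\Re(\rho+w)=1-K\eta$. By \eqref{LM} the modulus of the integral is at most
\[
\cE\,Q^{(1+2\eps)K\eta}\,Y^{-(K-1)\eta}\le\cE e^{-\ell}\le\tfrac12 .
\]

We cut the sum over $n$ into $O(\ell)$ blocks $(N,NR]$; one of them is $\gg1/\ell$ in modulus. The number of our zeros with $\gamma$ in an interval of length $\eta$ is $O(\ell)$ \cite[Lemma 2]{Mot}. So there are a single block and a set $\cZ$ of zeros, with ordinates at least $\eta$ apart, such that $N_V(\alpha,T)\ll\ell^2|\cZ|$ and the block is $\gg1/\ell$ on $\cZ$. We raise the block to the power $k=\lfloor\log Y/\log N\rfloor\le2K$ and put $N_1=N^k$, so that $Y^{1/2}\le N_1\le Y$. This gives
\begin{equation}\label{large}
\Big|\sum_{N_1<n\le N_1R^k}b(n)n^{-\rho}\Big|\ge\cE^{-1}\qquad(\rho\in\cZ).
\end{equation}
Here $|b(n)|\le m_k(n)$, and $b$ is supported on integers free of prime factors $p\le R$. By Lemma \ref{Lmaj}, $\sum|b(n)|^2/n\le\cE$.

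Let $\xi_d$, $d\le R$, be Selberg's sieve weights, and put $H(w)=\sum_{d,d'}\xi_d\xi_{d'}[d,d']^{-w}$. Thus $\xi_1=1$, $|\xi_d|\le1$ and $0<H(1)\le1/\log R=\eta$. Let $g_0\ge0$ be smooth, equal to $1$ on $[0,k]$ and supported in $[-1,k+1]$. Put $g(r)=g_0(\eta\log(r/N_1))$. We sum \eqref{large} over $\cZ$ and apply Cauchy's inequality in $n$, obtaining
\[
|\cZ|^2\le\cE\sum_{\rho,\rho'\in\cZ}|G(2-\rho-\bar\rho')|,\qquad G(s)=\sum_n\Big(\sum_{d\mid n}\xi_d\Big)^2g(n)n^{s-1}.
\]
With the Mellin transform $\hat g(s)=\eta^{-1}N_1^s\int g_0(v)e^{sv/\eta}dv$, we have
\[
G(s)=H(1)\hat g(s)+\frac1{2\pi i}\int_{(1/2)}\zeta(w)H(w)\hat g(w+s-1)\,dw .
\]
In our range $0\le\Re s\le2\eta$. The first term is $\ll_\eps Y^{2\eta}(1+|s|/\eta)^{-2}$. Since $\zeta(\frac12+it)\ll(1+|t|)^{1/4}$, the second is
\[
\ll_\eps R^3T^{1/4}N_1^{-1/2+2\eta}\le R^3Q^{-1/16+\eta}\le Q^{-1/20}.
\]
Therefore $|\cZ|^2\le\cE(Y^{2\eta}|\cZ|+Q^{-1/20}|\cZ|^2)$. As $\cE=Q^{o(1)}$, we conclude that $N_V(\alpha,T)\le\cE Y^{2\eta}\ll_\eps Q^{(2+11\eps)\eta}$.

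\smallskip
\emph{The case $\eta>\eps/100$.} It now suffices to prove $N_V(\alpha,T)\ll_\delta Q^{2\eta+O(\delta)}$ for every small $\delta>0$. For $\alpha\le\frac58$ this follows from $N_V(\frac12,T)\ll T\log Q$. So let $\alpha>\frac58$. At the cost of a factor $\log Q$, we may assume that the ordinates are at least $1$ apart.

This time let $M$ be the sum of the terms $n\le Q^\delta$ of $1/L$, and write $LM=\sum c(n)n^{-s}$. We integrate $(LM)(\rho+w)\Gamma(w)Q^w$ and move the line to $\Re(\rho+w)=\frac12$. By \eqref{msq},
\[
1+\sum_{Q^\delta<n\le Q\log^2Q}c(n)e^{-n/Q}n^{-\rho}\ll\frac1Q+Q^{1/2-\alpha+\delta}\int_{-\infty}^\infty|L(\tfrac12+it)|e^{-|t-\gamma|}dt .
\]
By Cauchy's inequality and \eqref{both}, the right side is $\gg1$ for only $O(Q^{2\eta+3\delta})$ zeros. At each remaining zero, some dyadic block of the sum on the left is $\gg1/\log Q$. A power of that block, with exponent $O_\delta(1)$, has length $N_1\in[Q^{1/2},Q\log^2Q]$, and \eqref{msq} controls its coefficients. The mean value theorem \cite[Chapter 7]{Mon} and Huxley's large values theorem \cite{Hux} bound the number of these zeros by
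\[
Q^{O(\delta)}\Big(N_1^{2-2\alpha}+T\min\big(N_1^{1-2\alpha},N_1^{4-6\alpha}\big)\Big).
\]
If $\alpha\le\frac34$, then $TN_1^{1-2\alpha}\le Q^{5/4-\alpha}\le Q^{2\eta}$. If $\alpha\ge\frac34$, then $TN_1^{4-6\alpha}\le Q^{11/4-3\alpha}\le Q^{2\eta}$. This completes the proof.
\end{proof}

We now pass from primes to zeros. Let $0<\theta\le\frac38$, $0<\eps\le\frac1{100}$, $\nu\le x$ and $x^{1-\theta}\le y\le x/2$. Put $T=x^{\theta+2\eps}$. We claim that
\begin{equation}\label{EF}
|\Delta_V(x,y)|\le S+O_\eps\Big(\frac{1+S}{\log x}\Big),\qquad S=\sum_{\beta\ge1/2,\ |\gamma|\le T}(x/3)^{\beta-1},
\end{equation}
the sum being over zeros of $L(s)$.

We may assume that $x$ is large. Put $h=yx^{-\eps}$. Let $g$ be a smooth majorant or minorant of the characteristic function of $[x-y,x]$, with values in $[0,1]$, which differs from that function only within $h$ of the end points and satisfies $g^{(j)}\ll_jh^{-j}$. Huxley's prime number theorem \cite{Hux}, valid for $y\ge x^{7/12+\eps}$, gives $\sum_pg(p)\log p=y+O_\eps(y/\log x)$. Next, $\hat g(s)\ll_jyx^{\Re s-1}(1+|s|h/x)^{-j}$ in fixed vertical strips. We integrate $-(L'/L)(s)\hat g(s)$, move the line to $\Re s=-\frac12$, and estimate the higher prime powers by \eqref{KS}. This gives
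\[
\sum_pa(p)g(p)\log p=-\sum_{\beta\ge0}\hat g(\rho)+O(yx^{-1/4}).
\]
The zeros with $|\gamma|>T$ or $\beta<\frac12$ contribute $O_\eps(yx^{-1/10})$. For the others, $|\hat g(\rho)|\le(y+2h)(x/3)^{\beta-1}$. Since $\tau_V^2(p)=1+a(p)\ge0$ and $\log p=\log x+O(1)$, we obtain \eqref{EF}.

We also note that, by partial summation, a bound $N_V(\alpha,T)\ll x^{(1-\delta)(1-\alpha)}$ for $\frac12\le\alpha\le1$ implies
\begin{equation}\label{tail}
\sum_{1/2\le\beta\le1-\eta,\ |\gamma|\le T}(x/3)^{\beta-1}\ll_\delta x^{-\delta\eta}\qquad(\eta\ge0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that (a) or (b) fails for some $\theta$. Then there is a sequence of counterexamples $(V,x,y)$ with $x\to\infty$ and $\log\nu=o(\log x)$; in case (b), $V$ is fixed. We let $\eps$ tend to $0$ sufficiently slowly along the sequence. Then $T=x^{\theta+o(1)}$, and \eqref{EF} gives $|\Delta_V(x,y)|\le(1+o(1))S+o(1)$.

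By \eqref{conv} and \eqref{dly}, the hypothesis \eqref{hyp} holds with $Z=T^{3/2+o(1)}$ in case (a), and with $Z=T^{8/7+o(1)}$ in case (b). Put $\cL=\log Z$. Then $\log x/\cL\to u$, where
\[
u=\frac2{3\theta}\quad\text{in case (a)},\qquad u=\frac7{8\theta}\quad\text{in case (b)}.
\]
In both cases $u\ge\frac{21}4$.

Fix a large $\Lambda$. By Theorem \ref{T3}, $N_V(\alpha,T)\ll x^{0.6(1-\alpha)}$. So, by \eqref{tail}, the zeros with $(1-\beta)\cL>\Lambda$ contribute $O(e^{-\Lambda})$ to $S$, with an absolute constant. The remaining zeros are bounded in number. By \eqref{zfr} they eventually have $|\gamma|\ge1$, and so they form conjugate pairs.

Consider those with $\gamma>0$. After passing to a subsequence, we may assume that their number is constant, that each $(1-\beta)\cL$ converges, and that each difference $(\gamma-\gamma')\cL$ either converges or tends to $\pm\infty$. We put two zeros in the same class when this difference converges, and choose one ordinate $t_j$ from each class. Lemma \ref{Llim} provides an admissible system $F_1,\dots,F_J$. By Hurwitz's theorem, the points $(\rho-1-it_j)\cL$ of the $j$-th class converge to zeros of $F_j$, with due regard to multiplicity. Hence Lemma \ref{Lsum} gives
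\[
\limsup S\le0.988\,e^{1.26}e^{-0.24u}+O(e^{-\Lambda}).
\]
Here $0.988\,e^{1.26}<3.49$, and $0.24u$ equals $0.16/\theta$ or $0.21/\theta$ respectively. For large $\Lambda$ this contradicts the choice of the sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Fix $\eps$ with $\theta+2\eps<\frac13$. Then $T\le X$ and $T(T+\nu)^2\le4x^{2/3+\theta+2\eps}$. By Theorem \ref{T3}, \eqref{tail} holds with some $\delta=\delta(\theta)>0$. Taking $\eta=0$ gives $S\ll_\theta1$ for every $V$, which settles the case of bounded $E$.

Thorner--Zaman \cite[Theorem 1.2]{TZ} proved that the $L$-functions of all cuspidal representations of $\mathrm{GL}(3)$ over $\mathbb Q$ with analytic conductor at most $Q$ have, in total, $O((QX)^{O(\eta)})$ zeros with $\beta>1-\eta$, $|\gamma|\le X$. The map $V\mapsto\sym^2V$ is injective: by \cite{Ram}, two forms with the same image are twists of each other, and our forms have level one. So, with an absolute $C\ge2$, at most $CX^{C\eta}$ of our $V$ have such a zero. For $E>2C$ define $\eta$ by $2CX^{C\eta}=E$. All other $V$ then satisfy $S\ll_\theta X^{-\delta\eta}\ll_\theta E^{-\delta/C}$, and \eqref{EF} gives the assertion.

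(b) Fix $\eps$ with $\theta+2\eps<\frac38$. By the second estimate in \eqref{dens}, \eqref{tail} again holds with some $\delta>0$; so $\Delta_V$ is bounded. If \eqref{wide} holds, then by \eqref{zfr} all zeros in $S$ have $\beta\le1-\eta$, for some $\eta$ with $\eta\log x\to\infty$. Hence $S\to0$.

Conversely, suppose that $\Delta_V(x,x^{1-\theta})\to0$, while $(1-\beta)\log\gamma$ is bounded along a sequence of zeros with $\gamma\to\infty$. We apply Lemma \ref{Llim} with $J=1$, $t_1=T=\gamma$ and $Z=T^2$. The limit $F$ has a zero. For $x\ge Z^{1/\theta}$, the function $r^{-iT}$ varies by $O(1/T)$ on $[x-x^{1-\theta},x]$. Let $\phi$ be smooth, with compact support in $(1/\theta,\infty)$. Dissecting into such intervals, we get
\[
\langle\tau_V^2(p)p^{-iT},\phi\rangle=\int\phi(v)e^{-iT\cL v}dv+o(1)=o(1).
\]
Also $\langle p^{-iT},\phi\rangle\to0$. So \eqref{Pdef} shows that $P(v)=0$ for almost all $v>1/\theta$. By \eqref{ad1}, $F'/F$ is then entire, which is impossible as $F$ has a zero.
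\end{proof}

\section{Concluding remarks}

(i) The condition \eqref{wide} does not involve $\theta$. Thus, for a given $V$, an asymptotic formula of Hoheisel's type with any one $\theta>0$ implies the formula for all $\theta<\frac38$. That a region like \eqref{wide} should be needed was pointed out in \cite{HT,Mot}; Theorem \ref{T2}(b) shows that it is in fact necessary. The zero-free half-plane of \cite{OAI} concerns Dirichlet and Hecke $L$-functions. It does not cover $L(s;\sym^2V)$, and we have not used it.

The properties \eqref{ad1}--\eqref{ad3} alone cannot yield \eqref{wide}. Indeed, for small $\delta>0$ the function $1+\delta\int_{1/2}^1e^{-vz}dv$ is admissible, with $P\ll\delta$, and yet it has zeros.

\medskip
(ii) If the exponent $\frac47$ in \eqref{dly} is replaced by some $\vartheta\in[\frac12,\frac34]$, the proof of Theorem \ref{T1} gives \eqref{cheb} for $\theta\le2/(21\vartheta)$. We do not claim that the number $\frac{21}4$ in Lemma \ref{Lsum} is optimal. For $\frac16<\theta<\frac38$ we have an upper bound of the right order for every $V$, but the lower bound remains open.

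\medskip
(iii) Several of our devices have earlier sources. The product of $F$ with its conjugate in Lemma \ref{Lfree} is a continuous form of an argument of Cassels \cite{Cas} on power sums. The inequality \eqref{normal}, the factor $e^{\lambda_0v}$ in the weight $w$, and the use of positivity in Lemma \ref{Llin} are modelled on Heath-Brown's work \cite{HB} on Linnik's constant. The description of a multiplicative function by a density in the variable $\log p/\log Z$ is familiar from Granville--Soundararajan \cite{GS}. Lemma \ref{Lhank} uses the Takenaka--Malmquist system and a Hankel operator, for which see \cite{Nik}. The sieve-weighted form of Hal\'asz's method in Section 4 belongs to the tradition of Selberg and Motohashi, and the use of the fourth symmetric power in this problem goes back to \cite{Mot}. If a factor $T^\eps$ is allowed, the deduction of a density estimate from a mean square is classical; see \cite{Mon,MS}.

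\end{document}
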